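\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Sharp regularity near singular minimizing cones]{Sharp Regularity near Singular Minimizing Cones for the One-Phase Free Boundary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeong \cite{J26} proved that the free boundary of a non-degenerate weak solution close to a strongly integrable minimizing cone is a small graph over a leaf of the De Silva--Jerison--Shahgholian foliation. We prove the sharp form of this theorem. The graph is bounded linearly by the $L^2$ excess and decays at the optimal rate, and the result holds for variational and viscosity solutions, with no non-degeneracy assumption and with constants depending only on the cone. Conversely, such an estimate forces the cone to be strongly integrable. We also construct a global solution from every Jacobi eigenfunction, other than the first, of homogeneity less than one. Finally, we show that the Lawson-type cones are strongly integrable, while isoparametric cones with at least three principal curvatures are not. In particular, even the qualitative theorem fails for a minimizing cone in $\R^{26}$.
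\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The one-phase free boundary problem asks for a function $u\ge0$ on an open set $D\subseteq\R^d$ such that
\[
\Delta u=0\quad\text{in }\{u>0\},\qquad |\nabla u|=1\quad\text{on }F(u):=\partial\{u>0\}\cap D.
\]
This is the Euler--Lagrange equation of the Alt--Caffarelli energy $\int_D|\nabla u|^2+\chi_{\{u>0\}}$. Flat free boundaries are smooth \cite{AC81,DS11}, and blow-ups are one-homogeneous by Weiss' monotonicity formula \cite{W98}. Minimizing cones are flat for $d\le4$ \cite{CJK04,JS15}, and the preprint \cite{OpenAI26} reports the same for $d\le6$. Singular minimizing cones were found by De Silva and Jerison \cite{DSJ09}, by Firester, Tsiamis, and Wang \cite{FTW26}, and by Carducci and Velichkov \cite{CV26b}.

Throughout, $U$ is a minimizing cone with $\mathrm{Sing}(U)=\{0\}$. We set $\Omega:=\{U>0\}$ and $\Sigma:=\Omega\cap\mathbb S^{d-1}$. De Silva, Jerison, and Shahgholian showed that $U$ belongs to a foliation.

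\begin{theorem}[{\cite[Theorem 1.1]{DSJS22}}]\label{thm:fol}
There are global minimizers $L_{-1}\le U\le L_1$ whose free boundaries are analytic and at distance $1$ from the origin, with the following property. Set $L_0:=U$ and $L_{\pm t}:=tL_{\pm1}(\cdot/t)$ for $t>0$. Then the positive graphs of the $L_t$, $t\in\R$, foliate $\R^d\times(0,\infty)$.
\end{theorem}

For $P=(a,t,q)\in\R^d\times\R\times SO(d)$, let $L_P(x):=L_t(q^{-1}(x-a))$ and $F_P^*:=F(L_P)\setminus\{a\}$. We call the functions $L_P$ \emph{leaves}. Let $G_P(\xi)$ be the normal graph of a function $\xi$ over $F^*_P\cap B_{1/2}(a)$.

If $U$ is a blow-up of a solution at a point, then it is the only one. This is due to Engelstein, Spolaor, and Velichkov \cite{ESV20} for minimizers, to Engelstein, Restrepo, and Zhao \cite{ERZ25} for non-degenerate weak solutions and cones integrable through rotations, and to Carducci and Velichkov \cite{CV26} for variational solutions and arbitrary cones. A solution that is merely close to $U$ may have no singular point, so these results do not describe it. Using a rigidity theorem from \cite{ERZ25} and a strategy of Edelen \cite{E24}, Jeong obtained the following description. The terminology is recalled below.

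\begin{theorem}[\cite{J26}]\label{thm:J}
Let $U$ be strongly integrable. For all $\epsilon,c_1,c_2,c_3>0$ with $c_1\le c_2$, there is $\delta>0$ such that every $(c_1,c_2,c_3)$-non-degenerate weak solution $u$ in $B_3$ with $\|u-U\|_{L^2(B_2)}<\delta$ satisfies
\begin{equation}\label{eq:graph}
F(u)\cap B_{1/4}(a)=\overline{G_P(\xi)}\cap B_{1/4}(a)
\end{equation}
for some $P=(a,t,q)$ and $\xi$ with $|a|+|t|+|q-\Id|\le\epsilon$ and $|x-a|^{-1}|\xi|+|\nabla\xi|+|x-a||\nabla^2\xi|\le\epsilon$.
\end{theorem}

\begin{question}
What is the optimal estimate for $\xi$? Are non-degeneracy and strong integrability needed?
\end{question}

\subsection{Main results}
Let $\nu$ be the inner unit normal of $\partial\Omega$ and $H:=-\partial_{\nu\nu}U$. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues, and $\phi_j$ orthonormal eigenfunctions with $\phi_1>0$, of
\begin{equation}\label{eq:eig}
-\Delta_{\mathbb S^{d-1}}\phi=\lambda\phi\quad\text{in }\Sigma,\qquad \partial_\nu\phi+H\phi=0\quad\text{on }\partial\Sigma.
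\end{equation}
Let $\gamma_j\ge\gamma_j^-$ be the roots of $\gamma(\gamma+d-2)=\lambda_j$. They are real because $U$ is stable \cite{CJK04,JS15}. The \emph{translations} $b\cdot\nabla U$ are eigenfunctions with $\gamma_j=0$. The \emph{rotations} $Ax\cdot\nabla U$, with $A$ antisymmetric, are eigenfunctions with $\gamma_j=1$. Following \cite{ERZ25}, we call $U$ \emph{strongly integrable} if these and $\phi_1$ span all eigenfunctions with $\lambda_j\le d-1$, that is, with $\gamma_j\le1$. We do not require strict stability or strict minimality. Set
\[
\gamma_*:=\min\{\gamma_j:\gamma_j>1\}.
\]
Fix $p_0\in\Sigma$ and let $h(t):=L_t(p_0)-U(p_0)$. This function is continuous and non-decreasing, and it is strictly increasing near $0$. We write $A_{r,s}:=B_s\setminus\overline{B_r}$.

\begin{theorem}\label{thm:main}
Let $U$ be strongly integrable. There are $\delta>0$ and $C_k$, $k\ge0$, depending only on $U$ and $k$, such that the following holds. Let $u$ be either
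\begin{enumerate}
\item a variational solution in $B_2$ with $\|u-U\|_{L^2(B_2)}\le\delta$, or
\item a viscosity solution in $B_2$ with $L_{-\delta}\le u\le L_\delta$.
\end{enumerate}
Let $|t_0|\le\delta$ and $E:=\|u-L_{t_0}\|_{L^2(A_{1/2,3/2})}$. Then \eqref{eq:graph} holds for some $P=(a,t,q)$ and some smooth $\xi$ with
\begin{gather}
|a|+|q-\Id|+|h(t)-h(t_0)|\le C_0E,\label{eq:par}\\
|\nabla^k\xi|\le C_kE\,|x-a|^{\gamma_*-k}\qquad\text{for all }k\ge0.\label{eq:xi}
\end{gather}
Moreover, $|u-L_P|\le C_0E(|x-a|+|t|)^{\gamma_*}$ in $B_{1/2}(a)$.
\end{theorem}

Non-degenerate weak solutions are variational, so the case $t_0=0$ contains Theorem \ref{thm:J}. The constants do not depend on the Lipschitz constant of $u$. Both the exponent and the hypothesis on $U$ are optimal, already for minimizers.

\begin{theorem}\label{thm:conv}
Let $\gamma>1$ and $\delta,C_0>0$. Suppose that every minimizer $u$ in $B_2$ with $\|u-U\|_{L^2(B_2)}\le\delta$ satisfies \eqref{eq:graph}, \eqref{eq:par}, and $|\xi|\le C_0E|x-a|^\gamma$ for some $P$ and $\xi$, where $t_0=0$. Then $U$ is strongly integrable and $\gamma\le\gamma_*$.
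\end{theorem}

The next result is a one-phase counterpart of Chan's construction of minimal hypersurfaces \cite{C97}. It confirms an expectation stated in the introductions of \cite{ERZ25} and \cite{J26}.

\begin{theorem}\label{thm:entire}
Let $\phi$ be an eigenfunction of \eqref{eq:eig} whose exponent $\gamma$ lies in $(\gamma_1,1)$. There is a non-degenerate weak solution $v$ in $\R^d$ with smooth free boundary such that $v(R\,\cdot)/R\to U$ locally uniformly as $R\to\infty$, and for some $\beta<\gamma$,
\begin{equation}\label{eq:asym}
v=U+|x|^\gamma\phi(x/|x|)+O(|x|^\beta)\quad\text{as $|x|\to\infty$ in closed subcones of }\Omega.
\end{equation}
If $\phi$ is not a translation, then $v$ is not a leaf and the conclusion of Theorem \ref{thm:J} is false for $U$.
\end{theorem}

Finally, we decide strong integrability for two families of cones. Minimality plays no role here.

\begin{theorem}\label{thm:ex}
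Let $U$ be a one-homogeneous classical solution in $\R^d\setminus\{0\}$.
\begin{enumerate}
\item If $U$ is $O(m)\times O(n)$-invariant, with $m\ge2$ and $n\ge1$, and $\Omega=\{(x',x'')\in\R^m\times\R^n:|x''|<\sigma_0|x'|\}$, then $U$ is strongly integrable.
\item If $U|_{\mathbb S^{d-1}}$ is constant on the leaves of an isoparametric foliation with $g\ge3$ distinct principal curvatures, then $\lambda_{2d+1}<d-1$.
\end{enumerate}
\end{theorem}

The case $n=1$ of (1) is proved in \cite{ERZ25}. That paper anticipates the remaining cases, as well as the existence of isoparametric cones that are not strongly integrable. A study of the spectra of these cones is announced in \cite{FTZ26}. The minimizing cones of \cite[Theorem 1.4]{FTW26} are as in (1). The cone $U_{26}$, which is built from Cartan's cubic in $\R^{26}$ and is minimizing by \cite{CV26b}, is as in (2) with $g=3$.

\begin{corollary}
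Theorem \ref{thm:main} applies to all the minimizing one-phase cones of \cite{FTW26}. The conclusion of Theorem \ref{thm:J} is false for the minimizing cone $U_{26}$.
\end{corollary}

We leave two points open. We do not show that the solutions in Theorem \ref{thm:entire} are minimizers. Also, if strong integrability fails only at the eigenvalue $d-1$, then Theorem \ref{thm:conv} rules out \eqref{eq:xi}, but we do not decide whether the qualitative conclusion of Theorem \ref{thm:J} survives.

\subsection{Outline of the proof}
We do not use the rigidity theorem of \cite{ERZ25}. Instead, we trap $u$ between two leaves and show that the gap between them improves at a smaller scale. This is De Silva's improvement of flatness \cite{DS11} with leaves in place of planes. The ideas of measuring excess relative to the foliation, and of using its leaves as barriers near the tip, are due to Edelen and Spolaor \cite{ES23} for minimal surfaces.

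Two further steps are needed. First, the leaves may approach $U$ at either of the rates $|x|^{\gamma_1}$ and $|x|^{\gamma_1^-}$. We remove the $\phi_1$-component of the linearized solution in both cases by choosing a leaf that agrees with $u$ at a point near the tip. Second, iteration alone gives only exponents below $\gamma_*$. We reach $\gamma_*$ by a single linear estimate across all scales.

Theorem \ref{thm:entire} is proved by perturbing $L_1$. For Theorem \ref{thm:ex}, we form supersolutions from products and quotients of the known Jacobi fields in case (1), and we use the test functions $\phi_1x_i$ in case (2).

\subsection{AI Disclosure}
This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}
Constants depend only on $U$ unless we indicate otherwise. The link $\Sigma$ is connected, since by the Faber--Krahn inequality each component has at least half the measure of the sphere.

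\subsection{Solutions and leaves}
\begin{definition}
Let $u\ge0$ be continuous in $D$ and harmonic in $\{u>0\}$.
\begin{enumerate}
\item $u$ is a \emph{variational solution} if it is locally Lipschitz and, for all $X\in C^1_c(D;\R^d)$,
\[
\int_D(|\nabla u|^2+\chi_{\{u>0\}})\Div X-2\nabla u\cdot DX\,\nabla u=0.
\]
\item $u$ is a \emph{viscosity solution} if the following holds whenever $\varphi$ is smooth, $x_0\in F(u)$, $\varphi(x_0)=0$, and $\nabla\varphi(x_0)\ne0$. If $\varphi^+\le u$ near $x_0$, then $|\nabla\varphi(x_0)|\le1$. If $\varphi^+\ge u$ near $x_0$, then $|\nabla\varphi(x_0)|\ge1$.
\item $u\in H^1_{\rm loc}$ is a \emph{$(c_1,c_2,c_3)$-non-degenerate weak solution} if $\Delta u=\mathcal H^{d-1}|_{\partial^*\{u>0\}}$ and, for each $B_r(x)\Subset D$ with $x\in F(u)$, the mean of $u$ on $\partial B_r(x)$ lies in $[c_1r,c_2r]$ and $|\{u=0\}\cap B_r(x)|\ge c_3|B_r|$.
\end{enumerate}
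\end{definition}
Minimizers belong to all three classes, and (3) implies (1) by \cite[Theorem 5.1]{W98}; see also \cite{CV26,J26}.

We say that $u$ is \emph{$\epsilon$-close} to $V$ in $D$ if $|u-V|\le\epsilon$ in $D$ and $\{u>0\}\cap D$ lies in the $\epsilon$-neighborhood of $\{V>0\}$. The following facts come from Theorem \ref{thm:fol}, the Hopf lemma, and the Lipschitz and non-degeneracy estimates for minimizers.
\begin{itemize}
\item The $L_t$ are uniformly Lipschitz, and $L_t(rx)=rL_{t/r}(x)$.
\item On a bounded set, $L_s$ is $\epsilon$-close to $L_t$ when $s$ is near $t$.
\item If $s<t$, then $L_s\le L_t$, with strict inequality on $\overline{\{L_s>0\}}$.
\item $L_t=0$ in $B_{|t|}$ for $t<0$, and $L_t\to\infty$ locally uniformly as $t\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:var}
For each $\epsilon>0$ there is $\delta(U,\epsilon)>0$ such that every variational solution in $B_2$ with $\|u-U\|_{L^2(B_2)}\le\delta$ is a viscosity solution in $B_{7/4}$ and satisfies $L_{-\epsilon}\le u\le L_\epsilon$ there.
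\end{lemma}
\begin{proof}
Weiss' energy
\[
W_u(x,r):=r^{-d}\int_{B_r(x)}(|\nabla u|^2+\chi_{\{u>0\}})-r^{-d-1}\int_{\partial B_r(x)}u^2
\]
is non-decreasing in $r$ \cite{W98}. Denote its limit at $r=0$ by $W_u(x)$. By \cite[Lemmas 8.1 and 8.3]{KW25}, $W_u\ge|B_1|/2$ on $F(u)$, and $u$ is a viscosity solution in any ball in which $W_u<|B_1|$ on $F(u)$.

Let $u_i\to U$ in $L^2(B_2)$. The identity $\int\eta|\nabla u_i|^2=\frac12\int u_i^2\Delta\eta$ for $\eta\in C_c^\infty(B_2)$ gives strong convergence in $H^1_{\rm loc}$. If $\chi$ is a weak-$*$ limit of $\chi_{\{u_i>0\}}$, then stationarity shows that $\chi-\chi_\Omega$ is constant. The constant is zero since $0\le\chi\le1$. Hence $\chi_{\{u_i>0\}}\to\chi_\Omega$ in $L^1$, and $W_{u_i}(x_i,r)\to W_U(x,r)$ whenever $x_i\to x$ and $B_r(x)\Subset B_2$.

If in addition $x_i\in F(u_i)$, monotonicity gives $|B_1|/2\le\limsup W_{u_i}(x_i)\le W_U(x)$. Now $W_U=-\infty$ in $\Omega$, $W_U=0$ outside $\overline\Omega$, and $W_U<|B_1|$ on $\partial\Omega$. So $u_i$ is eventually a viscosity solution in $B_{7/4}$, and $F(u_i)$ accumulates only on $\partial\Omega$. Consequently $u_i$ eventually vanishes on each compact subset of $B_2\setminus\overline\Omega$, and converges locally uniformly in $\Omega\cap B_2$. Near $\partial\Omega$ it is uniformly small, by the mean value inequality. The strict ordering of the leaves now gives $L_{-\epsilon}\le u_i\le L_\epsilon$ in $B_{7/4}$ for large $i$.
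\end{proof}

Next we slide the leaves, as in \cite{DSJS22}. Contact at the vertex of $U$ requires a separate argument.

\begin{lemma}\label{lem:comp}
Let $u$ be a viscosity solution in a neighborhood of $\overline{B_r}$. If $u\le L_t$ in a neighborhood of $\partial B_r$, then $u\le L_t$ in $B_r$. The same holds with the inequalities reversed.
\end{lemma}
\begin{proof}
Let $s\ge t$ be minimal with $u\le L_s$ in $\overline{B_r}$, and suppose $s>t$. Then $u(x_0)=L_s(x_0)$ for some $x_0\in\overline{\{u>0\}}\cap\overline{B_r}$. By strict ordering, $x_0\notin\partial B_r$. Each component of $\{L_s>0\}\cap B_r$ reaches $\partial B_r$ at a point where $L_s>0$. Hence the superharmonic function $L_s-u$ is positive in $\{L_s>0\}\cap B_r$, and $x_0\in F(u)\cap F(L_s)$. If $x_0$ is a regular point of $F(L_s)$, the Hopf lemma gives $u\le(1-c)L_s$ near $x_0$ with $c>0$. This contradicts the viscosity condition.

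Thus $s=0$ and $x_0=0$. In particular, the lemma is proved for $t\ge0$. If $t<0$, strict ordering gives $u\le U(\cdot-a)$ near $\partial B_r(a)$ for all small $a$. By the case $t=0$, the same holds in $B_r(a)$. Choosing $-a\notin\overline\Omega$, we see that $u$ vanishes near $0$, a contradiction.

For the reverse inequality, take $s\le t$ maximal with $L_s\le u$. If $s<t$, there is a contact point in $\overline{\{L_s>0\}}$. The Hopf lemma would give $u\ge(1+c)L_s$ near a regular contact point, so again $s=0$ and $x_0=0$. Now $t>0$, and comparison with $U(\cdot-a)$ for small $-a\in\Omega$ gives $u(0)>0$, a contradiction.
\end{proof}

\subsection{Graphs over a leaf}
Let $V=L_t$, and let $w$ be $C^1$-small on a part of $\overline{\{V>0\}}$ where $V$ is smooth. Define $u=V[w]$ by
\begin{equation}\label{eq:param}
u(x-w\nabla V)=V+(1-|\nabla V|^2)w,
\end{equation}
and by $u=0$ off the image of $x\mapsto x-w\nabla V$. Since $|1-|\nabla V|^2|\le CV$ locally, $F(u)$ is the normal graph of $-w$ over $F(V)$. To first order in $w$ we have $u-V=w$. Pulling back $\Delta u$ and $\frac12(|\nabla u|^2-1)$ therefore turns the one-phase problem into
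\begin{equation}\label{eq:nonlin}
J_Vw+Q_V(w)=0,\qquad J_Vw:=\bigl(\Delta w,\ (\partial_\nu w-w\,\partial_{\nu\nu}V)|_{F(V)}\bigr).
\end{equation}
The two components of $Q_V$ are smooth functions of $(x,w,\nabla w,\nabla^2w)$ and of $(x,w,\nabla w)$, and they vanish to second order at $w=0$. Solutions of $J_Vw=0$ are called \emph{Jacobi fields}. Closely related linearizations appear in \cite{DSJS22,ERZ25,J26b}. Norms of $w$ are always taken within $\overline{\{V>0\}}$.

\begin{lemma}\label{lem:graph}
Let $D''\Subset D'\Subset D$ be balls or annuli centered at $0$, and let $V=L_t$ with $|t|\le1$ and $|t|+\dist(0,D)\ge c>0$. Let $u_1,u_2$ be viscosity solutions that are $\epsilon$-close to $V$ in $D$. If $\epsilon$ is small, then $u_i=V[w_i]$ in $D'$ for unique small smooth functions $w_i$, and $\|w_i\|_{C^k(D')}\to0$ as $\epsilon\to0$. The difference $z:=w_1-w_2$ has the following properties.
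\begin{enumerate}
\item $\|z\|_{C^k(D')}\le C_k\|u_1-u_2\|_{L^2(D)}$ and $\|u_1-u_2\|_{L^\infty(D'')}\le C\|z\|_{L^2(D')}$.
\item $\|J_Vz\|_{C^2(D')}\le C(\|w_1\|_{C^4(D')}+\|w_2\|_{C^4(D')})\|z\|_{C^4(D')}$.
\item If $u_1\ge u_2$ in $D$, then $z\ge0$ in $D'$. If $z\ge0$ in $D'$, then $u_1\ge u_2$ in $D''$.
\item If $V=U$, $p_0\in D'$, and $u_1\ge u_2$ in $D$, then $C^{-1}(u_1-u_2)(p_0)\le z\le C(u_1-u_2)(p_0)$ in $D'$.
\end{enumerate}
The constants and the smallness of $\epsilon$ depend only on $U$, $c$, and the domains.
\end{lemma}
\begin{proof}
At a small fixed scale around each point of $F(V)$, the function $u_i$ is trapped between two nearby parallel half-plane solutions. By \cite[Theorem 1.1]{DS11} and \cite{KN77}, $u_i$ and $F(u_i)$ obey uniform estimates of all orders. So they converge smoothly to $V$ and $F(V)$ as $\epsilon\to0$. Extend $u_i$ smoothly across $F(u_i)$. The function
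\[
\sigma\mapsto u_i(x-\sigma\nabla V)-V-\sigma(1-|\nabla V|^2)
\]
has derivative $-1+o(1)$ for small $\sigma$, and its zero is $w_i(x)$. The same derivative bound gives
\begin{equation}\label{eq:diff}
(u_1-u_2)(x-\min\{w_1,w_2\}\nabla V)=(1+o(1))z(x).
\end{equation}
This proves (3) and bounds $z$ by $u_1-u_2$ in $L^2$. Conversely, $|u_1-u_2|\le C\sup|z|$ by \eqref{eq:param} and the Lipschitz bound. Subtracting the equations \eqref{eq:nonlin} gives (2), and shows that $z$ solves a homogeneous linear oblique derivative problem with uniformly smooth coefficients. The local maximum principle, the Schauder estimates, and the Harnack inequality for such problems \cite{L13} give (1) and (4).
\end{proof}

When $V=U$, we write $w_u$ for the function associated with $u$, and $w_t:=w_{L_t}$. Suppose that $u_i$ and $u_i'$ become arbitrarily close to $U$ on an annulus, and that $(u_i-u_i')/e_i$ is bounded. By Lemma \ref{lem:graph} and \eqref{eq:diff}, a subsequence of $(w_{u_i}-w_{u_i'})/e_i$ converges locally smoothly to a Jacobi field. Inside $\Omega$, this field is also the limit of $(u_i-u'_i)/e_i$.

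\subsection{Jacobi fields and the foliation}
Write $r=|x|$. The coefficient $z_j(r):=\int_\Sigma z(r\,\cdot)\phi_j$ of a Jacobi field $z$ on $U$ is a linear combination of $r^{\gamma_j}$ and $r^{\gamma_j^-}$. If $\gamma_1=\gamma_1^-$, the second solution for $j=1$ is $r^{\gamma_1}\log r$. Since $\lambda_1$ is simple and the translations span a space of dimension $d$, we have $\gamma_1<0$. Also, $\gamma_j^-<\gamma_1^-\le\gamma_1<\gamma_j$ for $j\ge2$.

\begin{lemma}\label{lem:leaves}
\begin{enumerate}
\item Every non-negative Jacobi field on $\overline\Omega\setminus\{0\}$ has the form $\psi=(b_1r^{\gamma_1}+b_2r^{\gamma_1^-})\phi_1$ with $b_1,b_2\ge0$.
\item If $s_i<s_i'$ tend to $0$, then a subsequence of $(w_{s_i'}-w_{s_i})/(h(s_i')-h(s_i))$ converges locally smoothly to such a $\psi$, with $\psi(p_0)=1$.
\item For small $s,s'$ and all $R\ge1$,
\[
|h(s'/R)-h(s/R)|\le CR^{-1}|h(s')-h(s)|,\qquad |h(s)|\le C|s|.
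\]
Moreover, $w_t=O(r^\beta)$ at infinity for every $t$ and every $\beta>\gamma_1$.
\item For $t\ne0$, the set $\{L_t>0\}$ is connected and the Jacobi field $\partial_tL_t=(L_t-x\cdot\nabla L_t)/t$ is positive on its closure. In particular, $h'(t)>0$ for small $t\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient $\psi_1$ is non-negative on $(0,\infty)$, so it has the stated form. For $j\ge2$, the bound $|\psi_j|\le C\psi_1$ near $0$ and near $\infty$ forces $\psi_j=0$. This proves (1), and (2) follows from Lemma \ref{lem:graph}(4).

We have $2h(s/2)=(L_s-U)(2p_0)$ and $\psi(2p_0)\le2^{\gamma_1}\psi(p_0)$. So (2) gives
\[
2|h(s'/2)-h(s/2)|\le(2^{\gamma_1}+o(1))|h(s')-h(s)|\quad\text{as }s,s'\to0.
\]
Iterating this and using Lemma \ref{lem:graph}(4) for intermediate radii, we get (3).

Each component of $\{L_t>0\}$ is unbounded, and outside a large ball this set is a small perturbation of $\Omega$. So it is connected. The field $\partial_tL_t$ is non-negative, and it is not identically zero because $L_t$ is not homogeneous. The strong maximum principle and the Hopf lemma give (4).
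\end{proof}

\section{Solutions near a strongly integrable cone}
Set $\mu:=\gamma_*-1$. Given $u$ and $P=(a,t,q)$, define the \emph{gap} and the \emph{excess} by
\begin{align*}
e(P,r)&:=\inf\bigl\{h(s'/r)-h(s/r):s\le t\le s',\ L_{a,s,q}\le u\le L_{a,s',q}\text{ in }B_r(a)\bigr\},\\
\E(P,r)&:=r^{-1-d/2}\|u-L_P\|_{L^2(a+A_{r/2,3r/2})}.
\end{align*}
If $|t|/r$ and $e(P,r)$ are small, the infimum is attained with $|s|/r$ and $|s'|/r$ small. We also set
\[
|P-P'|_r:=|a-a'|/r+|q-q'|+|h(t/r)-h(t'/r)|.
\]
These quantities are invariant under rigid motions and scaling.

\begin{lemma}\label{lem:gap}
Let $u$ be a viscosity solution in $B_{3r/2}(a)$. If $|t|\le\epsilon r$ and $u$ is $\epsilon r$-close to $L_{a,0,q}$ in $a+A_{r/2,3r/2}$, with $\epsilon$ small, then $e(P,r)\le C\E(P,r)$.
\end{lemma}
\begin{proof}
Assume $a=0$, $q=\Id$, and $r=1$. By Lemma \ref{lem:graph}(1), $|w_u-w_t|\le C\E(P,1)$ in $A_{2/3,4/3}$. Choose $s\le t\le s'$ with $h(s')-h(t)=h(t)-h(s)=C'\E(P,1)$. If $C'$ is large, Lemma \ref{lem:graph}(4) gives $w_s\le w_u\le w_{s'}$ in this annulus. Thus $L_s\le u\le L_{s'}$ near $\partial B_1$, and Lemma \ref{lem:comp} applies.
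\end{proof}

In the rest of this section, $U$ is strongly integrable.

\subsection{Improvement of the gap}
\begin{lemma}\label{lem:decay}
There is $K=K(U)$ such that for each $\theta\in(0,1/8)$ there is $\epsilon(U,\theta)>0$ with the following property. If $u$ is a viscosity solution in $B_{3r/2}(a)$, $|t|\le\epsilon r$, and $e(P,r)\le\epsilon$, then there is $P'$ with
\[
|P-P'|_r\le Ke(P,r),\qquad e(P',\theta r)\le K\theta^\mu\min\{e(P,r),\,e(P',r)\}.
\]
\end{lemma}
\begin{proof}
We first prove the lemma with $e(P,r)$ in place of the minimum. Normalize $a=0$, $q=\Id$, and $r=1$. The case of zero gap is trivial. So it suffices to consider $u_i$ and $t_i\to0$ with gaps $0<e_i\to0$, and to verify the conclusion along a subsequence, with a constant depending only on $U$.

Let $s_i\le t_i\le s_i'$ attain the gap. Choose $\rho_i\to0$ with $(|s_i|+|s_i'|)/\rho_i\to0$. Then choose $t_i'\in[s_i,s_i']$ such that
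\begin{equation}\label{eq:pin}
L_{t_i'}(\rho_ip_0)=u_i(\rho_ip_0)>0.
\end{equation}
Along a subsequence, $(w_{u_i}-w_{t_i'})/e_i$ converges to a Jacobi field $z$ on $\overline\Omega\cap A_{0,1}$. By Lemma \ref{lem:leaves}(2), $|z|\le Cr^{\gamma_1^-}$. Hence
\[
z=z_1(r)\phi_1+\sum_{j\ge2}b_jr^{\gamma_j}\phi_j,\qquad\sum b_j^2\le C.
\]

We claim that $z_1\equiv0$. Otherwise $|z_1|\ge cr^{\gamma_1}$ for small $r$, while the sum is $O(r^{\gamma_2})$ by local elliptic estimates. So $z$ has a strict sign on $\overline\Omega\cap\overline{A_{r/2,2r}}$ for some small $r$. Suppose it is positive. For large $i$ there is then $\sigma_i>t_i'$ with $u_i\ge L_{\sigma_i}$ near $\partial B_r$. By Lemma \ref{lem:comp}, this holds in $B_r$, which contradicts \eqref{eq:pin}. The negative case is symmetric.

By strong integrability, $z=-(b+Ax)\cdot\nabla U+\tilde z$, where $A$ is antisymmetric, $|b|+|A|\le C$, and $|\tilde z|\le Cr^{\gamma_*}$ for $r\le1/2$. Put $g_i(x):=e_ib+\exp(e_iA)x$. The functions $(u_i\circ g_i-u_i)/e_i$ are bounded on compact subsets of $A_{0,1}$ and converge to $(b+Ax)\cdot\nabla U$ in $\Omega$. Therefore
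\[
(w_{u_i\circ g_i}-w_{t_i'})/e_i\to\tilde z.
\]
Let $P_i':=(e_ib,t_i',\exp(e_iA))$. For large $i$, Lemmas \ref{lem:graph}(1) and \ref{lem:gap} give $e(P_i',\theta)\le C\E(P_i',\theta)\le C\theta^\mu e_i$. Also $|(0,t_i,\Id)-P_i'|_1\le Ce_i$. This proves the weaker statement.

To obtain the minimum, decrease $\epsilon$ and apply the weaker statement repeatedly at the same scale $r$. This produces $P=P^0,P^1,\dots$. Stop at the first $l$ with $e(P^{l+1},r)\ge e(P^l,r)/2$, and set $P':=P^{l+1}$. Up to that point the gaps halve at each step, so the total displacement is at most $2Ce(P,r)$ and the hypotheses persist. Moreover,
\[
e(P',\theta r)\le C\theta^\mu e(P^l,r)\le2C\theta^\mu\min\{e(P,r),e(P',r)\}.
\]
If the process never stops, then $P^l$ converges to some $P'$ with $u=L_{P'}$ in $B_r(a')$, and the conclusion is trivial.
\end{proof}

\subsection{A linear estimate on long annuli}
Let $[z]_k(r):=\sum_{j\le k}r^{j-1}\sup_{\overline\Omega\cap\partial B_r}|\nabla^jz|$.

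\begin{lemma}\label{lem:neck}
Let $z$ be smooth on $\overline\Omega\cap\overline{A_{\rho,R}}$ and let $J_Uz=(f,g)$. Suppose that for each $r\in[\rho,R]$,
\[
r\sup_{\partial B_r}|f|+\sum_{j\le2}r^j\sup_{\partial B_r}|\nabla^jg|\le r^\mu\eta(r).
\]
Set $\bar\eta:=\sup\eta+\int_\rho^R\eta(s)\frac{ds}s$. Then for $r\in[\rho,R]$,
\[
r^{-1}\|z(r\,\cdot)\|_{L^2(\Sigma)}\le C\bigl([z]_1(\rho)+(r/R)^\mu[z]_1(R)+r^\mu\bar\eta\bigr).
\]
\end{lemma}
\begin{proof}
Extend $g$ to a function $\tilde g$ on $\overline\Omega$, using the same cutoff and projection on every sphere. Then $(\partial_\nu+H)(U\tilde g)=g$ and $[U\tilde g]_2(r)\le Cr^\mu\eta(r)$. Subtracting $U\tilde g$, we may assume $g=0$.

Let $\mathcal D:=r^2\partial_r^2+(d-1)r\partial_r$, so that $\mathcal Dz_j-\lambda_jz_j=r^2f_j$. For the finitely many $j$ with $\gamma_j\le1$, variation of constants from $r=\rho$ gives
\[
r^{-1}|z_j(r)|\le C[z]_1(\rho)+C\int_\rho^rs^\mu\eta(s)\frac{ds}s\le C[z]_1(\rho)+Cr^\mu\bar\eta.
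\]
Let $y(r)$ be the $L^2(\Sigma)$ norm of the projection of $z(r\,\cdot)$ onto the remaining eigenfunctions. Let $\lambda_*>0$ be the eigenvalue with exponents $\gamma_*$ and $\gamma_*^-<0$. Pairing the equation with this projection gives $\mathcal Dy-\lambda_*y\ge-Cr^{\gamma_*}\eta$ in the sense of distributions. By the maximum principle,
\[
y(r)\le y(\rho)(r/\rho)^{\gamma_*^-}+y(R)(r/R)^{\gamma_*}+C\int_\rho^R\min\bigl\{(r/s)^{\gamma_*},(r/s)^{\gamma_*^-}\bigr\}s^{\gamma_*}\eta(s)\frac{ds}s.
\]
The last term is at most $Cr^{\gamma_*}\bar\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:var}, we may assume that $u$ is a viscosity solution in $B_{7/4}$ with $L_{-\delta}\le u\le L_\delta$ there. In particular, $E\to0$ as $\delta\to0$. We choose small constants $\theta$, $\tau$, and $\delta$, in this order, starting with $K\theta^\mu\le1/2$. In Steps 1 and 2, constants denoted by $C$ do not depend on them.

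\emph{Step 1: iteration.} Set $r_j:=\theta^j$ and $P_0:=(0,t_0,\Id)$. By Lemma \ref{lem:gap}, $e(P_0,1)\le CE$. Given $P_j=(a_j,t_j,q_j)$ with $|t_j|\le\tau r_j$, apply Lemma \ref{lem:decay} at scale $r_j$ to obtain $P_{j+1}$. Writing $e_j:=e(P_j,r_j)$, we have
\begin{equation}\label{eq:iter}
|P_j-P_{j+1}|_{r_j}\le Ke_j,\qquad e_{j+1}\le e_j/2,\qquad e_{j+1}\le K\theta^\mu e(P_{j+1},r_j).
\end{equation}
Let $N$ be the first index with $|t_N|>\tau r_N$, or $N=\infty$ if there is none. For small $\delta$, the first inequality gives $N\ge2$ and $|t_{j+1}|\le2\tau r_j$ for $j<N$. By Lemma \ref{lem:leaves}(3),
\begin{equation}\label{eq:drift}
|P_j-P_n|_{r_j}\le C\sum_{i=j}^{n-1}e_i\le Ce_j\qquad\text{for finite }j\le n\le N.
\end{equation}

\emph{Step 2: the sharp rate.} Fix a finite $n$ with $2\le n\le N$. Use coordinates in which $a_n=0$ and $q_n=\Id$. Put $\rho:=r_n/100$ and $\E(r):=\E(P_n,r)$.

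For $j\le n$, the function $u$ is trapped in $B_{r_j}(a_j)$ between two leaves with gap $e_j$. By Lemma \ref{lem:graph}(4), this bounds $|u-L_{P_j}|$ on annuli of size comparable to $r_j$. On the same annuli, $|L_{P_j}-L_{P_n}|$ is bounded using \eqref{eq:drift}, the Lipschitz bound, and Lemma \ref{lem:graph}(4). We obtain
\begin{equation}\label{eq:rough}
\begin{aligned}
\E(r)&\le Ce_j&&\text{for }r_j/100\le r\le r_j/2,\ j\le n,\\
\E(r)&\le C_\theta e_j&&\text{for }r_{j+1}/2\le r\le r_j/2,\ j<n.
\end{aligned}
\end{equation}
The trapping also shows that, in the region $\rho/4\le|x|\le7/8$, both $u$ and $L_{t_n}$ are as close to $U$ at scale $|x|$ as we wish, provided $\tau$ and $\delta$ are small.

Let $z:=w_u-w_{t_n}$ and $M:=\sup_{\rho\le r\le1/2}r^{-\mu}\E(r)<\infty$. By Lemmas \ref{lem:graph} and \ref{lem:leaves}(3), we have $[z]_4(r)\le C\E(r)$, and the hypothesis of Lemma \ref{lem:neck} holds on $A_{\rho,1/2}$ with
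\[
\eta(r)=C\bigl(|t_n|/r+\E(r)\bigr)M.
\]
Since $|t_n|\le200\tau\rho/\theta$ and $\sum e_j\le CE$, \eqref{eq:rough} gives $\bar\eta\le C_\theta(\tau+E)M$. Apply Lemma \ref{lem:neck} and then the second inequality in Lemma \ref{lem:graph}(1). This yields
\begin{equation}\label{eq:boot}
\E(r)\le C\bigl(e_n+r^\mu(E+\bar\eta)\bigr)
\end{equation}
for $3\rho\le r\le1/4$. By the first line of \eqref{eq:rough} with $j=n$ and $j=0$, the same bound holds on all of $[\rho,1/2]$.

Now use the last inequality in \eqref{eq:iter}, Lemma \ref{lem:gap}, and \eqref{eq:boot} at $r=r_{n-1}$:
\[
e_n\le C\theta^\mu\E(r_{n-1})\le C\theta^\mu e_n+Cr_n^\mu(E+\bar\eta).
\]
Fix $\theta$ so that $C\theta^\mu\le1/2$. Then $e_n\le Cr_n^\mu(E+\bar\eta)$, and \eqref{eq:boot} gives $M\le CE+C_\theta(\tau+E)M$. For $\tau$ and $\delta$ small we can absorb the last term. Hence
\begin{equation}\label{eq:sharp}
e_n\le CEr_n^\mu,\qquad \E(P_n,r)\le CEr^\mu\quad\text{for }r_n/100\le r\le1/2.
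\end{equation}

\emph{Step 3: conclusion.} If $N=\infty$, then $P_n$ converges to some $P=(a,0,q)$, and \eqref{eq:sharp} gives $\E(P,r)\le CEr^\mu$ for all $r\le1/2$.

If $N<\infty$, set $P:=P_N$, so that $\tau<|t|/r_N\le2\tau/\theta$. Let $s\le t\le s'$ attain the gap $e_N$. By Lemma \ref{lem:leaves}(4), $s'-s\le C_\tau r_Ne_N$ and
\[
|u-L_P|\le L_{a,s',q}-L_{a,s,q}\le C_\tau Er_N^{\gamma_*}\quad\text{in }B_{r_N}(a).
\]

In both cases \eqref{eq:par} follows from \eqref{eq:drift}. Move $a$ to $0$ and $q$ to $\Id$. After rescaling by $r$, apply Lemma \ref{lem:graph}(1) on $A_{1/2,3/2}$ with $u_2=V=L_{t/r}$, for every $r$ in the above ranges. If $N<\infty$, apply it also on $B_1$ with $r=r_N$. The required closeness follows from the trapping once $\delta$ is small. By uniqueness the local graphs fit together. Thus $u=L_t[w]$ in a neighborhood of $\overline{B_{1/2}}$, with the origin removed if $t=0$, and
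\[
|\nabla^kw|\le C_kE(|x|+|t|)^{\gamma_*-k},\qquad |u-L_t|\le CE(|x|+|t|)^{\gamma_*}.
\]
Since $|x|\ge|t|$ on $F(L_t)$, the function $\xi:=-w|_{F(L_t)}$ satisfies \eqref{eq:graph} and \eqref{eq:xi}.
\end{proof}

\section{Necessity of strong integrability}
In this section $U$ need not be strongly integrable.

\subsection{Sharpness among minimizers}
\begin{proof}[Proof of Theorem \ref{thm:conv}]
Fix $j\ge2$ with $\gamma_j<\gamma$. It suffices to show that $\phi_j$ is a translation or a rotation.

For small $\epsilon>0$, let $g_\epsilon:=U[\epsilon r^{\gamma_j}\phi_j]$ near $\partial B_2$. By Lemma \ref{lem:graph}(4) and \eqref{eq:diff}, there are $s<0<s'$ with $h(s')-h(s)\le C\epsilon$ and $L_s\le g_\epsilon\le L_{s'}$ on $\partial B_2$. Let $u$ be a minimizer in $B_2$ with boundary values $g_\epsilon$. The energy $\mathcal F$ satisfies $\mathcal F(\max\{u,v\})+\mathcal F(\min\{u,v\})=\mathcal F(u)+\mathcal F(v)$, and the leaves are minimizers. So $u_\epsilon:=\max\{L_s,\min\{u,L_{s'}\}\}$ is also a minimizer with these boundary values. We have $u_\epsilon\to U$ uniformly and $E\le C\epsilon$.

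Along a sequence $\epsilon\to0$, the functions $w_{u_\epsilon}/\epsilon$ converge to a Jacobi field $z$ on $\overline\Omega\cap A_{0,2}$ with $|z|\le Cr^{\gamma_1^-}$. Near each point of $\Omega\cap\partial B_2$, the functions $(u_\epsilon-U)/\epsilon$ are harmonic and uniformly bounded. Their boundary values converge locally uniformly to $2^{\gamma_j}\phi_j$, so $z$ attains these values. Computing its coefficients by dominated convergence, we find
\[
z=z_1(r)\phi_1+r^{\gamma_j}\phi_j.
\]

Let $P_\epsilon$ be given by the hypothesis. By \eqref{eq:par} and Lemma \ref{lem:leaves}(2), a subsequence of $w_{L_{P_\epsilon}}/\epsilon$ converges to $c\psi-(b+Ax)\cdot\nabla U$, with $\psi$ as in that lemma. The assumed bound on $\xi$ then gives
\[
\bigl|z_1(r)\phi_1-c\psi+r^{\gamma_j}\phi_j+(b+Ax)\cdot\nabla U\bigr|\le Cr^\gamma\quad\text{on }\partial\Omega\cap A_{0,1/5}.
\]
Every term on the left has homogeneity less than $\gamma$, up to a possible logarithm in $z_1$. So the part of homogeneity $\gamma_j$ vanishes on $\partial\Omega$. By the Robin condition it has zero Cauchy data, and hence it vanishes identically. This part is $r^{\gamma_j}\phi_j$, plus $b\cdot\nabla U$ if $\gamma_j=0$, or plus $Ax\cdot\nabla U$ if $\gamma_j=1$. The claim follows.
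\end{proof}

\subsection{Global solutions}
We use weighted spaces, as in \cite{CHS84,J26b}, but we work on a leaf instead of on the cone. Let $L:=L_1$, $\Omega_1:=\{L>0\}$, and $J:=J_L$. Fix $\alpha\in(0,1)$. Let $X_\beta$ be the space of functions on $\overline{\Omega_1}$ whose scale-invariant $C^{2,\alpha}$ norm on $\{R\le1+|x|\le2R\}$ is $O(R^\beta)$. Let $Y_\beta$ be the space of pairs $(f,g)$ on $\Omega_1$ and $\partial\Omega_1$ whose corresponding $C^{0,\alpha}$ and $C^{1,\alpha}$ norms are $O(R^{\beta-2})$ and $O(R^{\beta-1})$.

The map $x\mapsto x-w_{L}\nabla U$ identifies the ends of $\Omega$ and $\Omega_1$. Since $w_L$ is bounded, the scale-invariant coefficients of $J-J_U$ are $O(1/r)$ under this identification.

\begin{lemma}\label{lem:inv}
If $\beta>\gamma_1$ and $\beta\ne\gamma_j$ for all $j$, then $J:X_\beta\to Y_\beta$ has a bounded right inverse.
\end{lemma}
\begin{proof}
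We use the following standard fact \cite[Chapter 3]{NP94}. If $\beta\notin\{\gamma_j,\gamma_j^-\}_{j\ge1}$, then $J_U$ is an isomorphism between the analogous spaces on $\overline\Omega\setminus\{0\}$, defined with the weight $r^\beta$ for all $r>0$. It remains an isomorphism after we add $J-J_U$, cut off to the exterior of a large ball. Hence we can solve $Jw=(f,g)$ outside a fixed ball, with a bounded linear solution operator. It therefore suffices to treat data supported in a fixed compact set.

Any positive function $\psi$ with $J\psi=0$ outside a compact set belongs to $X_\beta$. Indeed, by the Harnack inequality its normalized blow-downs converge along subsequences to positive Jacobi fields on $U$. Lemma \ref{lem:leaves}(1) then gives $\psi(2Rp_0)\le(2^{\gamma_1}+o(1))\psi(Rp_0)$, and the Harnack and Schauder estimates give $\psi\in X_\beta$. This applies in particular to $Z:=L-x\cdot\nabla L>0$. The equation $J(Zy)=(f,g)$ is equivalent to
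\begin{equation}\label{eq:neu}
\Div(Z^2\nabla y)=Zf\quad\text{in }\Omega_1,\qquad Z^2\partial_\nu y=Zg\quad\text{on }\partial\Omega_1.
\end{equation}

Fix a nonzero $b_0\in C_c^\infty(\Omega_1)$ with $b_0\ge0$. There is $y_0>0$ with $\Div(Z^2\nabla y_0)=b_0y_0$ in $\Omega_1$ and $\partial_\nu y_0=0$ on $\partial\Omega_1$. To construct it, solve weakly in $\Omega_1\cap B_R$ with value $1$ on $\partial B_R$, normalize at a fixed point, and let $R\to\infty$ using the Harnack inequality. By the previous paragraph, $Zy_0\in X_\beta$. Put $b:=b_0y_0$ and $\ell(y):=\int Zfy+\int_{\partial\Omega_1}Zgy$.

Minimize $\int Z^2|\nabla y|^2+2\ell(y)$ among $y\in H^1_{\rm loc}(\overline{\Omega_1})$ with $\int by=0$. By the Poincar\'e inequality on a bounded connected subdomain, there is a unique minimizer. It depends linearly on $(f,g)$ and solves \eqref{eq:neu} with $Zf-cb$ in place of $Zf$, where $c=\ell(1)/\int b$. Let $S$ be the supremum of $|y|$ on the supports of $f$, $g$, and $b$. Local estimates give $S\le C\|(f,g)\|_{Y_\beta}$. Truncation at $\pm S$ preserves the constraint and does not increase the functional, so $|y|\le S$ everywhere. By the Schauder estimates, $(f,g)\mapsto Z(y+cy_0)$ is the required operator.
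\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
Choose $\beta\notin\{\gamma_j\}$ with $\max\{\gamma_1,\gamma-1,2\gamma-1\}<\beta<\gamma$, and let $\mathcal R$ be the right inverse from Lemma \ref{lem:inv}. Transplant $r^\gamma\phi$ to the end of $\Omega_1$ and cut it off. This gives $\zeta\in X_\gamma$ with $J\zeta\in Y_{\gamma-1}\subseteq Y_\beta$. By scaling, for $w,w'$ small in $X_\gamma$,
\[
\|Q_L(w)-Q_L(w')\|_{Y_{2\gamma-1}}\le C(\|w\|_{X_\gamma}+\|w'\|_{X_\gamma})\|w-w'\|_{X_\gamma}.
\]
So for small $\epsilon$, the map $y\mapsto-\mathcal R(\epsilon J\zeta+Q_L(\epsilon\zeta+y))$ is a contraction of a ball of radius $C\epsilon$ in $X_\beta$. If $y$ is its fixed point, then $w:=\epsilon\zeta+y$ solves \eqref{eq:nonlin}.

The field $w\nabla L$ has Lipschitz constant $O(\epsilon)$. Hence $x\mapsto x-w\nabla L$ extends to a bi-Lipschitz map $\Phi$ of $\R^d$. The function $v:=L[w]$ is a global classical solution, with smooth free boundary by \cite{KN77}. Since $v\circ\Phi=(1+O(\epsilon))L$, it inherits the non-degeneracy and density estimates of the minimizer $L$. It is also globally Lipschitz, so it is a non-degenerate weak solution. As $\gamma<1$, its blow-down is $U$. In closed subcones of $\Omega$ we have $v-L=w+O(r^{2\gamma-1})$ and $L-U=O(r^\beta)$. Thus $v=U+\epsilon r^\gamma\phi+O(r^\beta)$, and a dilation gives \eqref{eq:asym}.

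Suppose $v=L_{a,t,q}$. Blowing down gives $U\circ q^{-1}=U$. By Lemma \ref{lem:leaves}(3), $v-U=O(r^\beta)$ if $a=0$, and $v-U=-a\cdot\nabla U+o(1)$ in closed subcones if $a\ne0$. Comparing with \eqref{eq:asym}, we see that $\phi$ is a translation.

Finally, suppose that the conclusion of Theorem \ref{thm:J} holds for $U$. Apply it to $v(R_i\,\cdot)/R_i$ with $R_i\to\infty$, and scale back. We obtain $\epsilon_i\to0$ and $P_i=(a_i,t_i,q_i)$ with $|a_i|+|t_i|\le\epsilon_iR_i$ and $q_i\to\Id$. In $B_{R_i/4}(a_i)$, the set $F(v)$ is a graph over $F^*_{P_i}$ with scale-invariant $C^2$ norm at most $\epsilon_i$. Its curvature at the point above $x$ is therefore at most $C/|x-a_i|$, and $|x-a_i|\ge|t_i|$. Since $U$ is not flat, $F(v)$ has a point of nonzero curvature. So $a_i$ and $t_i$ are bounded, and in the limit $F(v)=F(L_{a,t,\Id})$. The two positivity sets are connected, intersect, and have the same boundary, so they coincide. The two functions have the same Cauchy data, so $v=L_{a,t,\Id}$. Hence $\phi$ is a translation.
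\end{proof}

\section{The spectrum of isoparametric cones}
Let $\Q(\phi):=\int_\Sigma|\nabla\phi|^2-\int_{\partial\Sigma}H\phi^2$ be the quadratic form of \eqref{eq:eig}.

\begin{proof}[Proof of Theorem \ref{thm:ex}(1)]
Put $X:=|x'|$, $Y:=|x''|$, and $\sigma:=Y/X$. Separate variables using spherical harmonics of degree $i$ on $\mathbb S^{m-1}$ and of degree $j$ on $\mathbb S^{n-1}$. When $n=1$, only $j=0,1$ occur. Let $\Lambda_{ij}$ be the lowest eigenvalue of type $(i,j)$. It is strictly increasing in each index.

Suppose the profile of an eigenfunction vanishes at some $\sigma_1\in(0,\sigma_0)$. Then it is a Dirichlet eigenfunction of the proper subdomain $\{\sigma<\sigma_1\}$ of $\Sigma$. Its eigenvalue therefore exceeds $d-1$, which is the first Dirichlet eigenvalue of $\Sigma$. A profile cannot vanish at $\sigma_0$, by the Robin condition. So every eigenvalue $\lambda\le d-1$ is some $\Lambda_{ij}$, and its profile is unique up to a factor and has a sign on $(0,\sigma_0]$.

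The translations and rotations have the profiles
\[
\psi_{10}:=U_X,\qquad\psi_{01}:=-U_Y,\qquad\psi_{11}:=YU_X-XU_Y.
\]
They are positive on $(0,\sigma_0]$, since they are positive at $\sigma_0$. Hence $\Lambda_{10}=\Lambda_{01}=0$ and $\Lambda_{11}=d-1$, and these three types consist of translations and rotations. It remains to show that $\Lambda_{20}>d-1$ and, if $n\ge2$, that $\Lambda_{02}>d-1$.

Write $U=Xf(\sigma)$, $A:=U_X=f-\sigma f'$, and $B:=-f'/\sigma$. Harmonicity of $U$ reads
\[
-(1+\sigma^2)f''=(m-1)A-(n-1)B.
\]
The function $k:=A/B$ is smooth, even, and positive, with $k(0)=n/(m-1)$. From $A'=-\sigma f''$ and $\sigma B'=-f''-B$ we get
\begin{equation}\label{eq:k}
\sigma k'=k-\bigl((m-1)k-(n-1)\bigr)\frac{k-\sigma^2}{1+\sigma^2}.
\end{equation}
Expanding at $0$ gives $k''(0)=2(1+k(0))/(n+2)>0$. At a first positive zero of $k'$, we would have $(m-1)k-(n-1)\ge1$, and differentiating \eqref{eq:k} would give $k''>0$. This is impossible, so $k'>0$ on $(0,\sigma_0]$. Since $k-\sigma^2=f/B\ge0$, \eqref{eq:k} shows that
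\[
0<\kappa:=\sigma k'/k\le1\quad\text{on }(0,\sigma_0].
\]

Consider the one-homogeneous functions
\[
\psi:=\frac{\psi_{11}\psi_{10}}{\psi_{01}}=XA(1+k),\qquad
\tilde\psi:=\frac{\psi_{11}\psi_{01}}{\psi_{10}}=\frac{Y^2}XB\Bigl(1+\frac1k\Bigr).
\]
They satisfy the Robin condition, because $\partial_\nu\log\psi_{ij}=-H$ for each of the three factors. We have $\Delta\psi_{ij}/\psi_{ij}=i(m-1)/X^2+j(n-1)/Y^2$. Also $\psi_{11}/\psi_{01}=X(1+k)$ and $\psi_{10}/\psi_{01}=k/\sigma$. The product rule then gives
\begin{align*}
\frac{\Delta\psi}\psi&=\frac{2(m-1)}{X^2}+2\nabla\log\frac{\psi_{11}}{\psi_{01}}\cdot\nabla\log\frac{\psi_{10}}{\psi_{01}}\\
&=\frac{2(m-1)}{X^2}+2(1-\kappa)\Bigl(\frac1{X^2}-\frac{k\kappa}{1+k}|\nabla\log\sigma|^2\Bigr)<\frac{2m}{X^2}.
\end{align*}
In the same way,
\[
\frac{\Delta\tilde\psi}{\tilde\psi}=\frac{2(n-1)}{Y^2}+2(1-\kappa)\Bigl(\frac1{Y^2}-\frac\kappa{1+k}|\nabla\log\sigma|^2\Bigr)<\frac{2n}{Y^2}.
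\]
The degree-two eigenvalues of $\mathbb S^{m-1}$ and $\mathbb S^{n-1}$ are $2m$ and $2n$. So $\psi$ and $\tilde\psi$ are positive strict supersolutions of the equations for profiles of types $(2,0)$ and $(0,2)$ with $\lambda=d-1$. Their products with the corresponding spherical harmonics are smooth on $\overline\Sigma$. Green's identity against the lowest eigenfunctions of these types gives $\Lambda_{20}>d-1$ and $\Lambda_{02}>d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(2)]
We use the following parts of M\"unzner's theory \cite[Chapter 3]{CR15}. Let $s$ be the distance to a focal submanifold, let $M_s$ be its level sets, and let $\mathbf n:=\nabla s$.
\begin{itemize}
\item The principal curvatures of $M_s$ are $\cot\theta_k$, where $\theta_k=s+k\pi/g$ and $0\le k<g$. Their multiplicities satisfy $m_{k+2}=m_k$, with indices mod $g$.
\item The function $\cos(gs)$ is the restriction of a homogeneous polynomial $\mathcal P$ of degree $g$ with $|\nabla\mathcal P|^2=g^2r^{2g-2}$ and $\Delta\mathcal P=cr^{g-2}$.
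\end{itemize}
Note that $d\ge g+2\ge5$. Write $U=f(s)$ on $\Sigma$, so that $\nabla U=fx+f'\mathbf n$. Since $H$ is constant on each component of $\partial\Sigma$, the eigenfunction $\phi_1$ depends only on $s$.

\emph{Step 1: averages over $M_s$.} On the sphere, $\Delta\mathcal P^l=-lg(lg+d-2)\mathcal P^l$ plus lower powers of $\mathcal P$. So polynomials in $\mathcal P$ are sums of spherical harmonics whose degrees are multiples of $g$. As $g\ge3$, harmonics of degree $1$ or $2$ are orthogonal to all functions of $s$. Denoting the average over $M_s$ by $\langle\cdot\rangle$, we get $\langle x_i\rangle=0$ and $\langle x_ix_j\rangle=\delta_{ij}/d$.

Next, $\Div_{\mathbb S^{d-1}}(x_i\nabla x_j)=\delta_{ij}-d\,x_ix_j$, so the divergence theorem gives $\langle x_i\mathbf n_j\rangle=0$. Finally, $x\mapsto x\cos\epsilon+\mathbf n\sin\epsilon$ maps $M_s$ onto $M_{s+\epsilon}$ with constant Jacobian. Applying the formula for $\langle x_ix_j\rangle$ on $M_{s+\epsilon}$ gives $\langle\mathbf n_i\mathbf n_j\rangle=\delta_{ij}/d$.

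\emph{Step 2: $\lambda_1\le-(d-2)/2$.} Let $G:=|\nabla U|=(f^2+f'^2)^{1/2}$. The squared norm of the derivative of $\nabla U$ along $M_s$ is
\[
\sum_km_k(f+f'\cot\theta_k)^2\ge\sum_km_k(f\sin\theta_k+f'\cos\theta_k)^2=\frac{d-2}2G^2.
\]
The equality holds because $\sum_km_ke^{2\sqrt{-1}\theta_k}=0$: this sum is unchanged under multiplication by $e^{4\pi\sqrt{-1}/g}\ne1$. Also $|\partial_s\nabla U|\ge|G'|$. Therefore
\[
0=\sum_i\Q(\partial_iU)\ge\Q(G)+\frac{d-2}2\int_\Sigma G^2,
\]
which proves the claim.

\emph{Step 3: test functions.} Let $\Q'(\phi):=\Q(\phi)-(d-1)\int_\Sigma\phi^2$. For the associated bilinear forms we have $\Q(\partial_jU,\cdot)=0$ and
\[
\Q(\phi_1x_i,\phi_1x_j)=\int_\Sigma\phi_1^2(\lambda_1x_ix_j+\delta_{ij}-x_ix_j).
\]
Moreover, $\int_\Sigma G^2=d\int_\Sigma U^2$. By Step 1, for $b_0\in\R$ and $b,b'\in\R^d$,
\begin{align*}
\Q'(b_0\phi_1+\phi_1\,b\cdot x+b'\cdot\nabla U)={}&(\lambda_1-d+1)b_0^2+\frac{\lambda_1}d|b|^2\\
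&-\frac{2(d-1)}d\,b\cdot b'\int_\Sigma\phi_1U-(d-1)|b'|^2\int_\Sigma U^2.
\end{align*}
We have $(\int_\Sigma\phi_1U)^2\le\int_\Sigma U^2$, and $\lambda_1\le-1$ by Step 2. So this form is negative definite in $(b_0,b,b')\in\R^{2d+1}$. The min-max principle gives $\lambda_{2d+1}<d-1$.
\end{proof}

\begin{thebibliography}{OpenAI26}

\bibitem[AC81]{AC81} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

\bibitem[CHS84]{CHS84} L. Caffarelli, R. Hardt, and L. Simon, \emph{Minimal surfaces with isolated singularities}, Manuscripta Math. 48 (1984).

\bibitem[CJK04]{CJK04} L. A. Caffarelli, D. Jerison, and C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004).

\bibitem[CV26a]{CV26} M. Carducci and B. Velichkov, \emph{Uniqueness of one-phase cones with isolated singularity}, arXiv:2609.35175.

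\bibitem[CV26b]{CV26b} M. Carducci and B. Velichkov, \emph{A minimizing cone from Cartan polynomials in the Alt-Caffarelli problem}, arXiv:2609.35179.

\bibitem[CR15]{CR15} T. E. Cecil and P. J. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem[C97]{C97} C. C. Chan, \emph{Complete minimal hypersurfaces with prescribed asymptotics at infinity}, J. Reine Angew. Math. 483 (1997).

\bibitem[DS11]{DS11} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011).

\bibitem[DSJ09]{DSJ09} D. De Silva and D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).

\bibitem[DSJS22]{DSJS22} D. De Silva, D. Jerison, and H. Shahgholian, \emph{Inhomogeneous global minimizers to the one-phase free boundary problem}, Comm. Partial Differential Equations 47 (2022).

\bibitem[E24]{E24} N. Edelen, \emph{Degeneration of 7-dimensional minimal hypersurfaces which are stable or have a bounded index}, Arch. Ration. Mech. Anal. 248 (2024).

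\bibitem[ES23]{ES23} N. Edelen and L. Spolaor, \emph{Regularity of minimal surfaces near quadratic cones}, Ann. of Math. 198 (2023).

\bibitem[ERZ25]{ERZ25} M. Engelstein, D. Restrepo, and Z. Zhao, \emph{On the asymptotic properties of solutions to one-phase free boundary problems}, arXiv:2511.08393.

\bibitem[ESV20]{ESV20} M. Engelstein, L. Spolaor, and B. Velichkov, \emph{Uniqueness of the blowup at isolated singularities for the Alt--Caffarelli functional}, Duke Math. J. 169 (2020).

\bibitem[FTW26]{FTW26} B. Firester, R. Tsiamis, and Y. Wang, \emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem[FTZ26]{FTZ26} B. Firester, R. Tsiamis, and Z. Zhao, \emph{Singularity models for the Bernoulli free boundary problem from isoparametric hypersurfaces}, arXiv:2609.31617.

\bibitem[J26a]{J26} M. Jeong, \emph{Regularity of weak solutions near singular minimizing cones for the one-phase free boundary problem}, arXiv:2611.08688.

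\bibitem[J26b]{J26b} M. Jeong, \emph{Non-conical classical solutions to the one-phase free boundary problem with an isolated singularity}, arXiv:2611.08670.

\bibitem[JS15]{JS15} D. Jerison and O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).

\bibitem[KN77]{KN77} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).

\bibitem[KW25]{KW25} D. Kriventsov and G. S. Weiss, \emph{Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries}, Comm. Pure Appl. Math. 78 (2025).

\bibitem[L13]{L13} G. M. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem[NP94]{NP94} S. A. Nazarov and B. A. Plamenevsky, \emph{Elliptic problems in domains with piecewise smooth boundaries}, de Gruyter, 1994.

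\bibitem[OpenAI26]{OpenAI26} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, 2026.

\bibitem[W98]{W98} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations 23 (1998).

\end{thebibliography}

\end{document}
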